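\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcounter{dummy}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\Z}{\mathcal Z}\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathcal C}\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\sS}{\mathsf S}\newcommand{\sE}{\mathsf E}\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}\newcommand{\tl}{\triangleleft}
\newcommand{\loc}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cu}{Cu}\DeclareMathOperator{\her}{her}
\begin{document}
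\title[Extensions of $\Z$-stable algebras]{Extensions of $\Z$-stable
$C^*$-algebras have the least possible nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an extension of a separable $\Z$-stable $C^*$-algebra by any
separable ideal has nuclear dimension equal to the larger of the nuclear
dimensions of the ideal and the quotient. The same formula follows for every
quotient with a composition series whose factors are type I or $\Z$-stable.
\end{abstract}

\section{Introduction}

The covering dimension of a compact metric space is the larger of the dimensions
of a closed subset and of its complement. Nuclear dimension (\cite{WZ10}) carries
covering dimension over to $C^*$-algebras. It is now understood for simple
algebras (\cite{CETWW,CE}) and, by recent work, for all separable nuclear
$\Z$-stable algebras, where it is at most one (\cite{OAI}). To compute it for
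algebras assembled from such pieces and from type I algebras, one needs an
analogue of the topological rule.

For an extension $0\to I\to E\to B\to0$, \cite[Proposition 2.9]{WZ10} gives
\[
 \max\{\dn I,\dn B\}\le\dn E\le\dn I+\dn B+1 .
\]
Whether the lower bound is always attained is \cite[Problem LXXXII]{STW}. Brake
and Winter showed that it is for the Toeplitz algebra (\cite{BW}), and Easo et
al.\ did so for unital extensions of Kirchberg algebras by stable AF algebras
(\cite{Easo}). Evington treated full extensions of $\mathcal O_\infty$-stable
algebras by stable AF algebras (\cite{Ev}), and commutative quotients were studied
in \cite{GT,ENSW}. Evington, Faurot and Schafhauser recently unified these results
(\cite{EFS}). For a full extension with stable ideal they bound $\dn E$ by the
maximum of $\dn I+1$ and a faithful version of $\dn B$, and they remove the extra
colour when $I$ is a Kirchberg algebra.

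For $\Z$-stable quotients we remove the extra colour, together with fullness and
every hypothesis on the ideal.

\begin{theorem}\label{Main}
Let $0\to I\to E\to B\to0$ be an extension of separable $C^*$-algebras in which
$B$ is $\Z$-stable. Then
\[ \dn E=\max\{\dn I,\dn B\}. \]
\end{theorem}

As the ideal is arbitrary, the theorem can be iterated. Corollary \ref{Series}
gives the formula for every $I$ whenever $B$ has a composition series whose
factors are type I or $\Z$-stable. This includes every $B$ with finitely many
ideals, and the two examples left open at the end of the introduction of
\cite{EFS}. Corollary \ref{Formula} computes the nuclear dimension of every
separable nuclear algebra with such a series from its commutative subquotients,
and so answers \cite[Problem LXXXI]{STW} for that class.

We do not settle Problem LXXXII in full. By \cite{OAI}, a separable algebra of
finite nuclear dimension is $\Z$-stable if it has no elementary subquotients. So
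our results reduce the problem to quotients $B$ in which every non-zero ideal has
an elementary subquotient and none is type I.

\medskip

Here is an outline of the proof. If $(h_j)$ is a quasicentral approximate unit of
$I$, then $(1-h)a$ can be approximated using $B$, and $ha$ using $I$. The same
colours serve for both when $h$ is a projection. As $B$ is $\Z$-stable, we can
replace $h$ by an element $q$ which fails to be a projection only on a very small
piece. A colour can absorb such a piece if its spectrum has enough room at every
level between $0$ and $1$ (Proposition \ref{Absorb}). We create this room by
prescribing the colours on certain matrix blocks, which we call \emph{holes}.

The holes have edges of their own, and these must be absorbed too. Moreover, the
holes cannot simply be switched off on entering $I$, since there would then be
nothing to absorb their edges. The main work is to construct holes that are much
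larger than their edges throughout an arbitrary algebra of finite nuclear
dimension. We do this first in the Cuntz semigroup (Proposition \ref{Abstract}),
and then in the central sequence algebra (Proposition \ref{Holes}).

Several ingredients are borrowed. Lin's theorem entered this subject in \cite{BW}.
Filling a tracially small remainder by means of cones goes back to \cite{TW}.
Proposition \ref{Absorb} is an elementary substitute for the classification
theorems used in \cite{Easo,EFS}, and shifts eigenvalues in the manner of
\cite{RS}. Proposition \ref{Split} adapts the proof of Voiculescu's theorem, and
Proposition \ref{Compare} follows an idea from \cite{RT}. Proposition
\ref{Sections} plays a role like that of the splitting theorem of \cite{OAI},
although we need a quantitative statement and the proof is different.

\section{Flat elements and absorption}

In Sections 2--4, $E$ is a separable $C^*$-algebra of finite nuclear dimension,
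$A$ is its unitisation, and $m=\dn A$. Fix a free ultrafilter $\omega$; ``almost
all $j$'' refers to $\omega$. Put
\[ \C=A_\omega\cap A',\qquad \overline\C=\C/\{x\in\C:xE=0\}. \]
We write $\iota$ for the identity function on $(0,1]$, and $x\tl y$ if $yx=x$. For
a positive matrix $x$, $\rk_t x$ is the number of eigenvalues exceeding $t$. Let
$\delta_0=1/(2m+2)$, and fix positive contractions $f_1\tl f_2\tl f_3$ in
$C_0(0,1]$ with $f_1=1$ on $[\delta_0,1]$, $f_1=0$ on $(0,\delta_0/2]$ and $f_2=1$
on $[\delta_0/4,1]$.

An \emph{internal algebra} is an ultraproduct $F=\prod_\omega F_j$ of
finite-dimensional $C^*$-algebras. An order zero map on $F$ will always mean an
ultraproduct of c.p.c.\ order zero maps, and we use the functional calculus
$g(\phi)$ of \cite{WZ09}. If a positive contraction $Z$ commutes with $\phi(F)$,
then $\phi(\cdot)Z$ is again such a map. To see this, average
$\phi_j(1)^{1/2}Z_j\phi_j(1)^{1/2}$ over the unitary group of $F_j$, acting through
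the supporting $^*$-homomorphism. A \emph{small set} in $A_\omega$ is an
ultraproduct of uniformly bounded compact sets. We always take small sets to be
self-adjoint and large enough that the algebra they generate contains $A$.

Let $D$ be separable with $\dn D\le n$. By \cite[Proposition 3.2]{WZ10}, there are
internal algebras $F^{(i)}$ and order zero maps $\psi^{(i)}:D\to F^{(i)}$ and
$\phi^{(i)}:F^{(i)}\to D_\omega$, for $0\le i\le n$, such that
$\sum_i\phi^{(i)}\psi^{(i)}$ is the inclusion. Each $\phi^{(i)}\psi^{(i)}$ is
dominated by a $^*$-homomorphism, so is a $D$-bimodule map by Arveson's
Radon--Nikodym theorem. Drop the index $i$, and let $\Psi:C_0(0,1]\otimes D\to F$
be the $^*$-homomorphism corresponding to $\psi$. It follows that
\begin{equation}\label{star}
 b\,g(\phi)\bigl(\Psi(f\otimes c)x\bigr)=g(\phi)\bigl(\Psi(f\otimes bc)x\bigr)
 \qquad(b,c\in D,\ x\in F).
\end{equation}

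\begin{definition}
Let $A\subseteq\mathcal S\subseteq A_\omega$ be a $C^*$-algebra. A \emph{chart}
over $\mathcal S$ is a tuple $(F,\phi,\sigma,P)$, where $F$ is internal,
$\phi:F\to A_\omega$ and $\sigma:\mathcal S\to F$ are c.p.c.\ order zero,
$P\tl\sigma(1)$ is a positive contraction commuting with $\sigma(\mathcal S)$, and
\[ a\,\phi(Px)=\phi(\sigma(a)Px)\qquad(a\in\mathcal S,\ x\in F). \]
Its \emph{weight} is $\phi(P)$. A positive contraction $k\in M_p(\C)$, or its image
in $M_p(\overline\C)$, is \emph{flat} if $ka=\phi\psi(a)$ for all $a\in E$, where
$\psi$ is a c.p.c.\ map from $E$ to an internal algebra and $\phi$ is an order zero
map into $M_p(A_\omega)$.
\end{definition}

A weight is flat and commutes with $\mathcal S$. If $(F,\phi,\sigma,P)$ is a chart,
so is $(F,g(\phi),\sigma,f(P))$ for positive contractions $f,g\in C_0(0,1]$. If
$m+1$ charts have weights summing to $1$, then
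\begin{equation}\label{half}
 \textstyle\sum_i f_1(\phi_i)(f_1(P_i))\ge\frac12,
\end{equation}
because $st\le\delta_0+f_1(s)f_1(t)$ for $s,t\in[0,1]$.

For matrices over $\overline\C$, write $k\approx_\delta k'$ if, after padding with
zeros, a unitary homotopic to $1$ conjugates $k$ to within $\delta$ of $k'$. Thus
$x^*x\approx_\delta xx^*$ for all $\delta>0$. Such unitaries lift, so conjugation
by them preserves flatness. We will use the following criterion.
\begin{quote}
$(*)$\quad If for every $\delta>0$ we can write $1=k_0+\dots+k_n$ with each $k_i$
$\approx_\delta$ a flat element, then $\dn E\le n$.
\end{quote}
Indeed, the inclusion $E\to A\otimes\K$ then has nuclear dimension at most $n$, and
this passes to the co-restriction to a hereditary subalgebra
(\cite[Proposition 1.6]{BGSW}).

\begin{proposition}\label{Charts}
Let $J$ be an ideal of $A$ with $\dn J\le n$, let $S$ be small, and let
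$e\in J_\omega$ be a positive contraction commuting with $S$. Then there are $n+1$
charts $(F_i,\phi_i,\sigma_i,P_i)$ over $C^*(S)$, with $\phi_i(F_i)\subseteq
J_\omega$, whose weights sum to $e$. Given an order zero map $\phi$ from an
internal algebra which takes the unit ball into $S$, we can arrange that each
$\sigma_i\circ\phi$ is order zero in the sense above.
\end{proposition}
\begin{proof}
Work in the $j$-th coordinate. Let $u$ be a late term of an approximate unit of $J$
which is quasicentral in $A$, and let $f=1$ on $[1/j,1]$. Using \eqref{star} for
$D=J$, put
\[ \sigma(a)=\Psi(f\otimes u^{1/2}au^{1/2}),\qquad
   P=\Psi((\iota-1/j)_+\otimes e_j), \]
and pass to a sufficiently accurate coordinate. The required identities then hold,
uniformly on the $j$-th coordinate of $S$, with errors tending to zero along
$\omega$. As $\sigma$ can be made as nearly order zero as we like on any compact
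set, $\sigma\circ\phi_j$ can be put within $1/j$ of an order zero map.
\end{proof}

Charts can also be lifted from a quotient $A/I$. Suppose $(F,\phi,\sigma,P)$ is a
chart over the image of $C^*(S)$, and lift $\phi$ to an order zero map
$\tilde\phi$ by projectivity. The chart relations hold modulo $I_\omega$, with
errors in some small set $T$. Let $q\in I_\omega$ be a positive contraction which
commutes with $S$ and $\tilde\phi(F)$ and acts as a unit on $T\cap I_\omega$. Then
$\tilde\phi(\cdot)(1-q)$ defines a chart over $C^*(S)$. If the weights of several
charts sum to $1$ in the quotient, we can arrange that the lifted weights sum to
$1-q$.

The next proposition lets a chart share its colour with a finer one. We use Lin's
theorem (\cite{Lin}) in the form that two commuting self-adjoint elements of an
internal algebra have commuting self-adjoint representatives.

\begin{proposition}\label{Glue}
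Let $(F,\phi,\sigma,P)$ be a chart over $A$, and let $\J$ be an ideal of $\C$
containing $\phi(P-P^2)$. Let $y$ be the weight of a chart $(G,\phi',\rho,Q)$ over
an algebra containing $\phi(F)$, with $\rho\circ\phi$ order zero. Let
$g,g_0\in C_0(0,1]$ be positive contractions with $g=1$ on $[\frac14,1]$ and
$g_0=0$ on $(0,\frac12]$. Then there is $Y$ with $0\le Y\le y$, commuting with
$\phi(F)$, such that
\[ y_1=g(\phi)(P)Y\quad\text{and}\quad y_2=y-y_1 \]
are flat, and $y_1y_2$ and $g_0(\phi)(P)y_2$ lie in $\J$.
\end{proposition}
\begin{proof}
Let $\theta=\rho\circ\phi$, and let $\pi:F\to G$ be the ultraproduct of the
supporting $^*$-homomorphisms. The relative commutant of $\pi(F)$ in
$\pi(1)G\pi(1)$ is internal. It contains $x=(\theta(1)-\frac14)_+$ and the
coordinatewise average $\tilde Q$ of $\pi(u)Q\pi(u)^*$ over unitaries $u$. As $Q$
commutes with $\theta(F)$, we have $x\tilde Q=xQ=Qx=\tilde Qx$. By Lin's theorem,
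$x$ and $\tilde Q$ have commuting representatives. Let $p$ be the resulting
spectral projection of $x$ for $[\frac18,1]$. Then $p$ commutes with $\pi(F)$,
$\theta(1)$ and $Q$, and $g_0(\theta(1))\tl p\tl g(\theta(1))$.

Put $Y=\phi'(pQ)$ and $T=\pi(P)p$. The chart relation for $G$ shows that $Y$
commutes with $\phi(F)$ and that $y_1=\phi'(TQ)$. The element $y_1$ is flat because
$g(\phi)(\cdot)Y$ is order zero. For $a\in A$, both $\rho(a)TQ$ and $TQ\rho(a)$
equal $\pi(\sigma(a)P)pQ$. Hence $a\mapsto\rho(a)(1-T)Q$ is c.p.c., and
$y_2=\phi'((1-T)Q)$ is flat. Finally,
\[ y_1y_2=g(\phi)(P-P^2)Y^2,\qquad g_0(\phi)(P)y_2=g_0(\phi)(P-P^2)y, \]
and these are dominated by elements of $\J$.
\end{proof}

\begin{proposition}\label{Absorb}
Let $k\in\overline\C$ be a positive contraction, and let $w_1,\dots,w_K$ be
positive elements with $kw_\nu=\frac\nu Kw_\nu$. Let $\J$ be an ideal of
$\overline\C$ such that every positive element of $\J\otimes\K$ is Cuntz below
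every $w_\nu$. Suppose that, modulo $\J$, $k$ is a sum of pairwise orthogonal flat
elements. Then $k$ is $\approx_{5/K}$ a flat element.
\end{proposition}
\begin{proof}
First, if $z$ is a positive contraction with $z\precsim w_\nu$ for all $\nu$, then
\begin{equation}\label{shift}
 k\oplus z\approx_{2/K}k.
\end{equation}
Indeed, after cutting $z$ down slightly, there is a $^*$-homomorphism $\Theta$ on
$C_0((0,1],M_{K+1})$ with $\Theta(\iota\otimes e_{00})=0\oplus z$ and
$\Theta(\iota\otimes e_{\nu\nu})\in\her(w_\nu)$. On its range, $k\oplus0$ acts as
the multiplier $\Delta=\mathrm{diag}(0,\frac1K,\dots,1)$. The ordered eigenvalues
of $\Delta+te_{00}$ are within $1/K$ of those of $\Delta$. Rotating at each
eigenvalue crossing gives a path of unitaries $u(t)$, with $u(0)=1$, conjugating
$\Delta+te_{00}$ to within $3/(2K)$ of $\Delta$. Then $1+\Theta(u-1)$ implements
\eqref{shift}. The same argument applies when $k$ is a matrix over $\overline\C$.

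Let $y$ be the direct sum of the given flat elements, and let $\delta>0$. After a
unitary conjugation, $k$ and $y$ are within $\delta$ modulo $\J$. Take $e$ far along
a quasicentral approximate unit of $\J$, and let $g(t)=\min(1,3t)$. Let $u$ be the
$2\times2$ rotation by an angle depending on $e$, which is $0$ on $[0,\frac13]$ and
$\frac\pi2$ on $[\frac23,1]$. Up to an error $O(\delta)$, we have $k=y$ where
$e\le\frac23$, and so $u$ conjugates $k\oplus g(e)y$ to $y\oplus g(e)k$. Hence there
are positive contractions $z,z'\in\J\otimes\K$ with
$k\oplus z\approx_{O(\delta)}y\oplus z'$.

Choose positive contractions $v'\tl v$ in $\C$, with images in $\J$, such that
$(z'-\delta)_+\precsim v'\otimes1_p$. Take $m+1$ charts over an algebra containing
$v$ and $v'$ whose weights sum to $1$. The element
$t=\bigoplus_if_2(\phi_i)(f_2(P_i))v\otimes1_p$ is flat. By \eqref{half}, it acts as
a unit on an element which is Cuntz above $(z'-\delta)_+$. So
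$z''=\bigoplus_\nu\frac\nu Kt$ is flat, lies in $\J\otimes\K$, and absorbs
$(z'-\delta)_+$ by \eqref{shift}. Therefore
\[ k\approx_{2/K}k\oplus z\oplus z''\approx_{O(\delta)}y\oplus z'\oplus z''
   \approx_{2/K+\delta}y\oplus z''. \qedhere\]
\end{proof}

\section{Holes in the Cuntz semigroup}

We write $\precsim$ for the order on a Cuntz semigroup. For combinations of classes
with non-negative rational coefficients, $\xi\le\eta$ means that $p\xi\precsim
p\eta$ for some $p\ge1$. Compact containment $\ll$ between such combinations is
understood in the same way. By Robert's theorem (\cite{Rob}), in an algebra of
nuclear dimension at most $m$,
\begin{equation}\label{robert}
 2\xi\le\eta_i\ \ (0\le i\le m)\quad\Longrightarrow\quad
 \xi\precsim\eta_0+\dots+\eta_m .
\end{equation}

Let $D$ be unital and separable with $\dn D\le m$, and consider the $j$-th
coordinate of the approximations in \eqref{star}. Index its matrix summands
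$M_{r_\beta}$ by $\beta$; they come in $m+1$ colours. Let
$\psi_\beta:C_0(0,1]\otimes D\to M_{r_\beta}$ be the components of a c.p.c.\ lift of
$\Psi$, and put $y_\beta=f_1(\phi)(e_{11}^\beta)$ and
$y_\beta^+=f_2(\phi)(e_{11}^\beta)$. For a positive contraction $y\in D$ and
$\eps>0$, the following hold for almost all $j$.
\begin{enumerate}[(R1)]
\item $[(y-\eps)_+]\precsim\sum_\beta\rk_{\eps'}\psi_\beta(f_1\otimes y)\,[y_\beta]$,
where $\eps'=\eps/(4m+4)$.
\item $\sum_\beta\rk_\eps\psi_\beta(f_2\otimes y)\,[y_\beta^+]\precsim[y]$, when the
sum is over a single colour.
\item If $x,x'$ are positive matrices over $C_0(0,1]\otimes D$ with
$x\precsim(x'-t')_+$, and $0<t<t'$, then
$\rk_\eps\psi_\beta(x)\le\rk_t\psi_\beta(x')$ for all $\beta$.
\end{enumerate}
Here (R1) follows from $y\le2\sum_if_1(\phi^{(i)})\Psi^{(i)}(f_1\otimes y)$, which is
proved like \eqref{half}. (R2) follows from $f_3(\phi)\Psi(f_2\otimes y)\le y$, and
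(R3) from the multiplicativity of $\Psi$.

\begin{proposition}\label{Count}
Let $D$ be a quotient of $A$, and consider finitely many pairs $\xi'\ll\xi$ in
$\Cu(D)$. There are finitely many pairs $z_\gamma\ll z_\gamma^+$ in $\Cu(D)$, divided
into $m+1$ colours, and integers $r_\gamma(\xi'),r_\gamma^+(\xi)\ge0$ with
\[ \xi'\precsim\sum_\gamma r_\gamma(\xi')z_\gamma,\qquad
 \sum_{\gamma\text{ of one colour}}r_\gamma^+(\xi)z_\gamma^+\precsim\xi . \]
For finitely many given relations $\xi_0\le\sum_iq_i\xi_i'$ among these pairs, we can
also arrange that
\[ \textstyle r_\gamma(\xi_0')\le\sum_iq_ir_\gamma^+(\xi_i)\quad\text{for all }\gamma. \]
Suppose in addition that $\sum_iq_i\rank\pi(\xi_i')\ge N$ for every irreducible
representation $\pi$ with $\pi(\xi_0)\ne0$. Then we can arrange that the right side
is at least $N$ whenever the left side is non-zero.
\end{proposition}
\begin{proof}
For each pair choose a positive contraction $y\in M_p(D)$ with
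$\xi'\precsim[(y-\frac23)_+]$ and $[y]\precsim\xi$. Use the approximations of
$M_p(D)$, with $z_\gamma=[y_\gamma]$, $z^+_\gamma=[y_\gamma^+]$,
\[ r_\gamma=\rk_{\eps'}\psi_\gamma(f_1\otimes(y-\tfrac12)_+),\qquad
   r^+_\gamma=\rk_{1/4}\psi_\gamma(f_2\otimes y). \]
All but the last assertion follow from (R1)--(R3). Suppose the last fails for almost
all $j$. The offending summands give a representation $\Psi$ of the cone on an
ultraproduct of Hilbert spaces, with $\Psi(f_1\otimes y_0)\ne0$ and
$\sum_iq_i\rank\Psi((f_2\otimes y_i-\frac12)_+)<N$. Some irreducible representation
$\mathrm{ev}_t\otimes\pi$ weakly contained in $\Psi$ is non-zero on $f_1\otimes y_0$,
and its ranks are no larger. As $f_2(t)=1$, this contradicts the hypothesis.
\end{proof}

Fix positive contractions $a_1,\dots,a_M\in A$, and put
\[ \alpha_l(t)=[(a_l-t)_+],\quad\alpha_l=\alpha_l(\tfrac12),\quad
   a_l^-=(4a_l-3)_+,\quad a_l^+=\min(8a_l,1). \]
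We use the same symbols for their images in quotients.

\begin{definition}
Let $\G\subseteq C_0(0,1]\otimes A$ be finite and let $0<\eps<\frac12$. A
\emph{$(\G,\eps)$-model} is a c.p.c.\ map $\psi:C_0(0,1]\otimes A\to M_r$ which is
multiplicative on $\G$ up to $\eps$. Its \emph{support}, \emph{edge} and \emph{core}
ranks are
\[ s_l=\rk_\eps\psi(\iota\otimes a_l^-),\quad
   e_l=\rk_\eps\psi((\iota-\iota^2)\otimes a_l^-),\quad
   c_l=\rk_{1-\eps}\psi(\iota\otimes a_l^+). \]
A \emph{$(\G,\eps)$-system} over a quotient $D$ of $A$ is a finite family of triples
$(\psi_p,\xi_p',\xi_p)$, where $\psi_p$ is a $(\G,\eps)$-model and $\xi_p'\ll\xi_p$
in $\Cu(D)$. We put
\[ \sS_l=\sum_ps_l(\psi_p)\xi_p,\qquad\sE_l=\sum_pe_l(\psi_p)\xi_p,\qquad
   \sC_l=\sum_pc_l(\psi_p)\xi_p'. \]
\end{definition}

Note that $e_l\le s_l$. Increasing $\eps$ decreases $s_l$ and $e_l$, and increases
$c_l$.

\begin{proposition}\label{Thin}
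For all $\G$, $\eps$ and $\eta>0$, there is a $(\G,\eps)$-system over $A$ with
\[ \alpha_l(\tfrac14)\le\sC_l,\qquad\sS_l\le(m+1)\alpha_l(\tfrac58),\qquad
   \sE_l\le\eta\,\alpha_l(\tfrac58)\qquad(1\le l\le M). \]
\end{proposition}
\begin{proof}
Choose $L>M(m+1)/\eta$ disjoint intervals in $[\delta_0/4,\delta_0/2]$. Let
$t_k:[0,1]\to[0,1]$ be $0$ before the $k$-th interval, $1$ after it, and linear on
it. Put $\psi_{\beta,k}(f\otimes a)=\psi_\beta((f\circ t_k)\otimes a)$. Choose a
positive contraction $u_l$ with $a_l^-\tl u_l$ and $[u_l]=\alpha_l(\frac58)$, and let
$\rho_l(\beta)=\rk_{1/2}\psi_\beta(f_2\otimes u_l)$.

The functions $t_k-t_k^2$ are orthogonal. So (R3) gives, for almost all $j$,
\[ s_l(\psi_{\beta,k})\le\rho_l(\beta),\qquad
   \textstyle\sum_ke_l(\psi_{\beta,k})\le\rho_l(\beta). \]
For each $\beta$ we can therefore choose $k$ with
$e_l(\psi_{\beta,k})\le M\rho_l(\beta)/L$ for all $l$. Take the triples
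$(\psi_{\beta,k},[y_\beta],[y_\beta^+])$. The upper bounds follow from (R2). The
lower bound follows from (R1) and (R3), since
$f_1\otimes(a_l-\frac18)_+\tl t_k\otimes a_l^+$.
\end{proof}

Next we show that a model of large rank can be broken into many pieces without
creating new edges.

\begin{proposition}\label{Split}
Let $D$ be separable and nuclear, and let $\G\subseteq D$ be a finite set containing
positive contractions $x_1,\dots,x_M$. Given $\eps>0$ and $L\in\mathbb N$, there are
$\G'$, $\eps'$ and $N_0$ with the following property. If $\psi:D\to M_r$ is c.p.c.\
and multiplicative on $\G'$ up to $\eps'$, then $\psi$ is within $\eps$ on $\G$ of a
direct sum of compressions $\psi_i$, each multiplicative on $\G$ up to $\eps$.
Moreover, for each $l$ with $\rk_{1-\eps'}\psi(x_l)\ge N_0$, at least $L$ of these
satisfy $\|\psi_i(x_l)\|>1-\eps$.
\end{proposition}
\begin{proof}
Suppose not, and take a sequence of counterexamples $\psi_j$ with $\G'$ exhausting
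$D$, $\eps'\to0$ and $N_0\to\infty$. After unitising, these induce a representation
$\Psi$ on $H=\prod_\omega\mathbb C^{r_j}$. Call $l$ \emph{heavy} if its rank condition
holds for almost all $j$. For heavy $l$, the $1$-eigenspace of $\Psi(x_l)$ is
infinite-dimensional. Some $l$ is heavy, as otherwise no splitting is needed.

We claim that every finite rank projection $p$ on $H$ is dominated by one which
commutes with $\Psi(\G)$ as closely as we like. Let $K=\Psi^{-1}(\K(H))$. Let $s$ be
the composition of the quotient map by $K$ with a unital c.p.\ splitting, which
exists by the Choi--Effros theorem. Let $y$ range over $\G$, its adjoints, and their
pairwise products. Choose a finite rank positive contraction $e$ with $p\tl e$, which
almost commutes with each $\Psi(y)$ and almost acts as a unit on each $\Psi(y-s(y))$.

Represent $e$ by a sequence $(e_j)$ of the same rank. Fix a coordinate $j$ where these
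approximations hold and $\psi_j$ is nearly multiplicative, and where a partial
isometry $V$ identifies $e_j$ with $e$ and nearly identifies the compressions of
$\psi_j(y)$ and $\Psi(y)$ to their supports. The map $\psi_j\circ s$ vanishes on $K$.
So Glimm's lemma (\cite[Section 1.7]{BO}) gives an isometry $V':\mathbb C^{r_j}\to H$
with $V'^*\Psi(y)V'\approx\psi_j(s(y))$, whose range is orthogonal to $eH$ and to all
$\Psi(y)eH$. Then
\[ W=Ve_j^{1/2}+V'(1-e_j)^{1/2} \]
is an isometry with $WW^*\ge p$ and $W^*\Psi(y)W\approx\psi_j(y)$. As $\psi_j$ is
nearly multiplicative, $WW^*$ almost commutes with $\Psi(\G)$. This proves the claim.

Now choose such projections $0=p_0\le p_1\le\dots\le p_L$, where each $p_i-p_{i-1}$
contains a $1$-eigenvector of $\Psi(x_l)$ for every heavy $l$. Representatives of
these differences and of $1-p_L$ split $\psi_j$ as required for almost all $j$. This
is a contradiction.
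\end{proof}

We can now construct holes at the level of ranks. They are small compared with $A$,
and their edges are small compared with their cores.

\begin{proposition}\label{Abstract}
Let $I_0$ be an ideal of $A$. Let $\mathcal D$ be the set of $l$ such that
$\rank\pi(\alpha_l)\in\{0,\infty\}$ for every irreducible representation $\pi$ of
$A/I_0$. For all $\G$, $\eps$ and $\lambda>0$, there is a $(\G,\eps)$-system $\HH$
over $A$ with
\[ \sS_l(\HH)\le\lambda\alpha_l,\qquad\sE_l(\HH)\le\lambda\sC_l(\HH)
   \qquad(1\le l\le M). \]
Moreover, for $l\in\mathcal D$, the class $[a_l^-]$ is below a multiple of
$\sC_l(\HH)$ in $\Cu(A/I_0)$.
\end{proposition}
\begin{proof}
We build an auxiliary system $\U$, which covers the algebra, alongside $\HH$. A pair
$(\U,\HH)$ of $(\G,\eps)$-systems over a quotient of $A$ is a
\emph{$(\G,\eps,\lambda,\kappa)$-solution} if, for all $l$:
\begin{enumerate}[(i)]
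\item $\alpha_l(t)\le\sC_l(\U)$ for some $t<\frac12$, and $\sS_l(\U)\le\kappa\alpha_l$;
\item $\sS_l(\HH)+\sE_l(\U)\le\lambda\alpha_l$;
\item $\sE_l(\HH)+\sE_l(\U)\le\lambda\sC_l(\HH)$;
\item if $l\in\mathcal D$, then for some $t<\frac34$ the class $\alpha_l(t)$ lies in
the ideal generated by $\sC_l(\HH)$ and the image of $I_0$.
\end{enumerate}
List the subsets of $\{1,\dots,M\}$ as $\LL_1,\dots,\LL_{2^M}$, in order of increasing
size. For an irreducible representation $\pi$, let
$\LL(\pi,N)=\{l:\rank\pi(\alpha_l)\ge N\}$. We prove the following by induction on $k$.
\begin{quote}
For all $\G,\eps,\lambda,N$, there is an ideal $U$ of $A$ such that $A/U$ has a
$(\G,\eps,\lambda,k(m+1))$-solution, and $\LL(\pi,N)\notin\{\LL_1,\dots,\LL_k\}$ for
every irreducible representation $\pi$ of $U$.
\end{quote}
For $k=0$, take $U=A$. For $k=2^M$ we must have $U=0$, which gives the proposition.
Assume the statement for $k-1$.

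\emph{Step 1: constants.} Below, ``small compared with'' hides factors depending only
on $m$ and $M$. Choose $\theta$ and $1/L'$ small compared with $\lambda$, where
$L'\in\mathbb N$. Then choose $\eta$ small compared with $\theta\lambda$ and $1/N$. Let
$\T=(\psi_b,\zeta_b',\zeta_b)_b$ be given by Proposition \ref{Thin}, and fix an integer
$R\ge1$ with $\sum_bc_l(\psi_b)\le R$ for all $l$. We may assume that $\G$ contains the
elements used to define $s_l$, $e_l$ and $c_l$. Apply Proposition \ref{Split} with
$x_l=\iota\otimes a_l^+$, tolerance $\eps/2$ and $L=2L'R$. This gives
$\G'\supseteq\G$, $\eps'<\eps/2$ and $N_0$. Fix an integer
$N'\ge\max(N,2LN_0,4R/\theta)$.

The inductive hypothesis for $(\G',\eps',\eta,N')$ gives an ideal $U'$ and a solution
$(\U_0,\HH_0)$ over $A/U'$. Ranks are lower semicontinuous, so the irreducible
representations $\pi$ of $U'$ with $\LL(\pi,N)\notin\{\LL_1,\dots,\LL_k\}$ form an open
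set. Let $U\subseteq U'$ be the corresponding ideal, and put $D=A/U$ and $I=U'/U$. For
every irreducible representation $\pi$ of $I$,
\[ \rank\pi(\alpha_l)\ge N'\ \ (l\in\LL_k),\qquad
   \rank\pi(\alpha_l)<N\ \ (l\notin\LL_k). \]
Call $l$ \emph{large} or \emph{small} accordingly. Let $H\ge1$ bound the core ranks of
the models in $\U_0$. Put $\Lambda=\max(4L'H,4/\theta)$, and fix $T\ge4$ with
$2^T\ge\Lambda$.

\emph{Step 2: localisation.} Let $\mathcal M=C([0,1],D)/C_0([0,1),I)$. For
$\xi=[y]\in\Cu(D)$ and an open set $J\subseteq[0,1]$, let $\xi|J\in\Cu(\mathcal M)$ be
the class of $f\otimes y$, where $f\ge0$ is a contraction with open support $J$. If
$1\notin J$, this depends only on the image of $\xi$ in $\Cu(D/I)$, so it is defined for
classes there too. If $\xi\ll\xi'$ and $\overline J\subseteq J'$, then $\xi|J\ll\xi'|J'$.

A quasicentral approximate unit $(h_j)$ of $I$ gives a $^*$-homomorphism
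$\mathcal M\to D_\omega$, $f\otimes y\mapsto f(h)y$. Put
\[ \loc\xi J=[(y^{1/2}f(h_j)y^{1/2}-\delta)_+]\in\Cu(D). \]
For small $\delta$ and suitable $j$, replacing $\xi|J$ by $\loc\xi J$ preserves any
prescribed finite set of relations $\ll$ between sums of such classes. We choose
$\delta$ and $j$ in this way for all the relations used below. Note that
$\loc\xi J\precsim\xi$, that $\loc\xi J$ belongs to $I$ if $0\notin J$, and that
$\loc{\alpha_l(t)}{[0,1]}=\alpha_l(t+\delta)$. By slightly shrinking the outer classes
of $\U_0$ and $\HH_0$, and moving $t$, we may assume that (i)--(iii) hold with $\ll$,
with room to interpolate.

Choose intervals $J_i=(t_i,1]$ with $\frac12=t_0>t_1>\dots>t_{T+5}>0$, and put
$Z_l=\loc{\alpha_l}{J_0}$. Form $\U_1$ and $\HH_1$ from $\U_0$ and $\HH_0$ by replacing
each pair $(\xi',\xi)$ by $(\loc{\xi'}{[0,0.8)},\loc{\xi}{[0,0.9)})$. Form $\T_1$ from
$\T$ using the pairs $(\loc{\zeta_b'}{(0.7,1]},\loc{\zeta_b}{(0.6,1]})$. Then
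$\U=\U_1\cup\T_1$ satisfies (i). Covering $[0,0.9]$ by $[0,0.8)$ and $(0.6,0.95)$ gives
classes $X_l$ with
\begin{equation}\label{old}
 \sE_l(\U_1)+\sE_l(\HH_1)\le\eta\,\sC_l(\HH_1)+X_l,\qquad
 X_l\le\eta Z_l,\qquad\sE_l(\T_1)\le\eta Z_l .
\end{equation}
We also have $\sS_l(\HH_1)+\sE_l(\U_1)\le\eta\alpha_l$.

\emph{Step 3: new holes.} Apply Proposition \ref{Count} to the pairs $(\xi_p',\xi_p)$
of $\U_1$, together with the pairs
\begin{align*}
 Y_{b,i}&=\bigl(\loc{\zeta_b'}{J_{i+2}},\loc{\zeta_b}{J_{i+3}}\bigr)&&(0\le i\le T),\\
 Z_{l,i}&=\bigl(\loc{\alpha_l}{J_i},\loc{\alpha_l(t)}{J_{i+1}}\bigr)&&(0\le i\le T+4),
\end{align*}
where $t$ is slightly less than $\frac12$. For each $\gamma$, put
\[ u_l=\sum_pc_l(\psi_p)r_\gamma^+(\xi_p),\qquad
   v_{l,i}=\sum_bc_l(\psi_b)r^+_\gamma(Y_{b,i}),\qquad\rho_{l,i}=r_\gamma(Z_{l,i}), \]
where $c_l(\psi_p)$ is computed with tolerance $\eps'$. The lower bounds on the cores of
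$\U_0$ and $\T$ let us arrange that
\[ \rho_{l,i}\le v_{l,i}\ \ (i\le T),\qquad\rho_{l,i}\le u_l+v_{l,0}\ \ (\text{all }i). \]
The sum of classes which gives $u_l+v_{l,0}$ dominates $\alpha_l$, and both classes in
$Z_{l,i}$ belong to $I$. So we can also arrange that $u_l+v_{l,0}\ge N'$ whenever $l$ is
large and some $\rho_{l,i}$ is non-zero.

We define a model $\tau_\gamma$ as a direct sum of two parts. The first consists of
\[ n_b=\Bigl\lfloor\theta\sum_{i=0}^T2^{-i}r_\gamma^+(Y_{b,i})\Bigr\rfloor \]
copies of each $\psi_b$. For the second, split each $\psi_p$ by Proposition \ref{Split},
and list each piece $r_\gamma^+(\xi_p)$ times. The support and edge ranks of the pieces
of $\psi_p$, at tolerance $\eps$, sum to at most those of $\psi_p$ at tolerance $\eps'$.

Consider a large $l$ with $u_l\ge N'/2$, and let $n$ be the number of listed pieces with
$c_l\ge1$. Then $n\ge u_l/H$. Also $n\ge L$: either some listed $\psi_p$ has
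$c_l(\psi_p)\ge N_0$, or $n\ge u_l/N_0$. Form $L'$ disjoint groups of
$\lfloor n/L'\rfloor$ of these pieces. One group carries at most $M/L'$ of the total
listed $s_{l'}$, for every $l'$ simultaneously. Add this group to $\tau_\gamma$, and do
this for each such $l$.

Let $\HH_2=(\tau_\gamma,z_\gamma,z_\gamma^+)_\gamma$ and $\HH=\HH_1\cup\HH_2$.

\emph{Step 4: estimates.} Let $l$ be large, and suppose that some $\rho_{l,i}$ is
non-zero. Then
\[ c_l(\tau_\gamma)\ge\max\bigl(R,\,(u_l+v_{l,0})/\Lambda\bigr). \]
If $u_l\ge v_{l,0}$, this comes from the second part. Otherwise it comes from the first,
whose core rank is at least $\theta\sum_i2^{-i}v_{l,i}-R\ge\theta v_{l,0}/2$. It follows
that, for every $\gamma$,
\begin{equation}\label{ramp}
 \theta\sum_{i=0}^T2^{-i}\rho_{l,i}\le2c_l(\tau_\gamma),\qquad
 \rho_{l,i}\le\Lambda c_l(\tau_\gamma)\ \ (\text{all }i).
\end{equation}
In particular, $\theta Z_l\le2\sC_l(\HH_2)$ for large $l$.

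For any $l$, the first parts contribute at most $2\theta(m+1)^2\alpha_l$ to
$\sS_l(\HH_2)$. They contribute at most
\begin{equation}\label{edge}
 (m+1)\eta\theta\sum_{i=0}^T2^{-i}\loc{\alpha_l}{J_{i+4}}
\end{equation}
to $\sE_l(\HH_2)$. The second parts contribute at most $M^2(m+1)\sS_l(\U_1)/L'$ and
$M(m+1)\sE_l(\U_1)$ respectively. This gives (ii).

For large $l$, bound the terms of \eqref{edge} with $i\le T-4$ by the first inequality
in \eqref{ramp}, and the last four terms by the second, using $2^T\ge\Lambda$. This shows
that \eqref{edge} is at most $48(m+1)\eta\,\sC_l(\HH_2)$. Together with \eqref{old} and
$\theta Z_l\le2\sC_l(\HH_2)$, we obtain (iii). For small $l$, the classes $X_l$ and
$\sE_l(\T_1)$, and the edges of the first parts, have rank less than $1$ in every
irreducible representation of $D$. So they vanish, and (iii) follows from \eqref{old}.

Finally, let $l\in\mathcal D$. Localising (iv) for $\HH_0$ shows that, for some
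$t<\frac34$, the class $\alpha_l(t)$ lies in the ideal generated by $\sC_l(\HH_1)$, $I_0$
and $Z_l$. If $l$ is large, $Z_l$ is below a multiple of $\sC_l(\HH_2)$. If $l$ is small,
$Z_l$ vanishes modulo $I_0$, by the definition of $\mathcal D$. This proves (iv).
\end{proof}

\section{Holes in the central sequence algebra}

We turn rank inequalities into intertwiners using a standard observation. Let
$x,y\in(A\otimes\K)_\omega$ be positive contractions. Suppose that for each $\eps>0$ we
have $(x_j-\eps)_+\precsim(y_j-1+\eps)_+$ for almost all $j$. Then $x=u^*u$ for some $u$
with $yu=u$.

\begin{proposition}\label{Compare}
Let $J=A$ or $J=E$. Let $\mathcal F\subseteq A$ be finite and let $\delta>0$. There are
finitely many positive contractions $a_l\in J$, divided into $m+1$ colours, and an element
$e\in J_+$ with $\|eb-b\|<\delta$ for $b\in\mathcal F\cap J$, with the following property.

Let $\pi_1,\pi_2:A\to\mathcal B^{**}$ be $^*$-homomorphisms, where $\mathcal B$ is a
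$C^*$-algebra. Let $x,y_0,\dots,y_m\in\mathcal B$ be positive contractions such that $x$
commutes with $\pi_1(A)$, each $y_i$ commutes with $\pi_2(A)$, and $\pi_1(A)x$ and
$\pi_2(A)y_i$ lie in $\mathcal B$. Suppose that for each $l$ of colour $i$ there is
$u_l\in\mathcal B$ with
\[ u_l^*u_l=\pi_1(a_l^-)x,\qquad\pi_2(a_l^+)y_iu_l=u_l . \]
Then there are contractions $v_i\in\mathcal B$ with $y_iv_i=v_i$,
$\|\sum_iv_i^*v_i-\pi_1(e)x\|<\delta$, and $\|\pi_2(a)v_i-v_i\pi_1(a)\|<\delta$ for
$a\in\mathcal F$.
\end{proposition}
\begin{proof}
Use Proposition \ref{Charts} to get $m+1$ charts in $J_\omega$ whose weights sum to a
central element $e$ acting as a unit on $J$. Pass to an accurate coordinate, and consider
one colour $(F,\phi,\sigma,P)$. For small $t>0$, let $\phi_0=(\phi-t)_+$. Take functions
$g_1\tl g_2$ with $g_1=1$ on $[t,1]$, and put $\phi_2=g_2(\phi)$. For each matrix summand
$l$ of $F$, let $a_l=g_1(\phi)(e_{11}^l)$. Given the $u_l$, put
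\[ X=\sum_{l,k}\pi_2(\phi_2(e^l_{k1}))\,u_l\,\pi_1(\phi_2(e^l_{1k})),\qquad
   v=X\pi_1(\phi_0(P))^{1/2}. \]
Then $X$ intertwines $\pi_1\phi_2$ with $\pi_2\phi_2$, and $v^*v=\pi_1(\phi_0(P))x$. Since
$v=\pi_2(\phi_2(P^{1/2}))X\pi_1(\phi_0(1))^{1/2}$, the chart relations give
\[ \pi_2(a)v\approx X\pi_1\bigl(\phi_0^{1/2}(\sigma(a)P^{1/2})\bigr)\approx v\pi_1(a).
   \qedhere \]
\end{proof}

To place the holes inside $A$, we need orthogonal targets for the different colours.

\begin{proposition}\label{Sections}
Let $\zeta_{l,j}'\ll\zeta_{l,j}$ in $\Cu(A)$ satisfy $\zeta_{l,j}\le\lambda_j\alpha_l$, where
$\lambda_j\to0$. For each $K$ there are orthogonal positive contractions
$w_1,\dots,w_K\in\C$ such that, for all $l$, $\nu$ and $\eps>0$,
\[ \zeta_{l,j}'\precsim\bigl[\bigl((a_l^+)^{1/2}w_{\nu,j}(a_l^+)^{1/2}-1+\eps\bigr)_+\bigr]
   \quad\text{for almost all }j. \]
\end{proposition}
\begin{proof}
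Fix functions of $a_l$ with $(a_l-\frac12)_+\tl c_l\tl d_l\tl a_l^+$, leaving room to
interpolate at each stage. Write $\{c,x\}=[(c^{1/2}xc^{1/2}-\frac12)_+]$.

Given a finite set $\mathcal F\subseteq A$ and $\delta>0$, take an accurate coordinate of the
approximations \eqref{star} for $A$, and call its summands $\beta$ \emph{tiles}. For
$X_\beta\in\her(y_\beta^+)$, with $\beta$ running over one colour, put
\[ \kappa(X)=\sum_{\beta,s,t}\psi_\beta(f_2\otimes1)_{st}\,
   f_3(\phi)(e_{s1}^\beta)\,X_\beta\,f_3(\phi)(e^\beta_{1t}). \]
This map is order zero, and by \eqref{star}, $\|[a,\kappa(X)]\|\le\delta\|X\|$ for
$a\in\mathcal F$. For $c=c_l$ or $d_l$, let $B(c)$ consist of the tiles with
$\|\psi_\beta(f_2\otimes c)\|>0.9$. For positive contractions $X$, \eqref{star} also gives
\begin{equation}\label{tile}
 \textstyle\sum_{\beta\in B(c)}[(X_\beta-\frac34)_+]\precsim\{c,\kappa(X)\}.
\end{equation}
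By (R1) and (R3), $\alpha_l\precsim\sum_{\beta\in B(c_l)}r_\beta[y_\beta]$ and
$[c_l]\precsim\sum_{\beta\in B(d_l)}r_\beta[y_\beta]$.

\emph{Step 1.} For every $N$, there are order zero maps $\phi_p:M_N\to\C$, for
$1\le p\le(m+1)^2$, and $\lambda'_j\to0$, such that
\begin{equation}\label{copies}
 \textstyle\zeta'_{l,j}\le\lambda_j'\sum_p\{c_l,\phi_{p,j}(e_{11})\}.
\end{equation}
To see this, let the tiles improve with $j$ so slowly that $\lambda_j\sum_\beta r_\beta\to0$.
Apply Proposition \ref{Count} to the pairs $(\zeta'_{l,j},\zeta_{l,j})$ and
$([y_\beta],[y_\beta^+])$, and put $k_{\beta,\gamma}=\lfloor r_\gamma^+([y_\beta^+])/N\rfloor$.
Once $\lambda_jN\sum r_\beta\le\frac12$, integrality gives
\[ \textstyle r_\gamma(\zeta'_{l,j})\le2\lambda_jN\sum_{\beta\in B(c_l)}r_\beta k_{\beta,\gamma}. \]
For $\gamma$ running over one colour, $N\sum_\gamma k_{\beta,\gamma}z_\gamma^+\precsim[y_\beta^+]$.
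So there is an order zero map $M_N\to\her(y_\beta^+)$ whose value $X$ at $e_{11}$ satisfies
$\sum_\gamma k_{\beta,\gamma}z_\gamma\precsim[(X-\frac34)_+]$. Compose these maps with $\kappa$,
once for each pair of colours, and use \eqref{tile}.

\emph{Step 2.} Now fix the tiles and $\eps>0$. We construct a prescribed number $K'$ of
\emph{sections}, one at a time, each attached to a prescribed $l$. A section is a family
$x_0,\dots,x_m$ of positive contractions in $A_\omega$ which commute with $\mathcal F$ up to
$\delta$ and satisfy
\begin{equation}\label{section}
 \textstyle\zeta'_{l,j}\le\lambda''_j\sum_c\{d_l,x_{c,j}\},\qquad\lambda_j''\to0 .
\end{equation}
Members of different sections will have product of norm at most $6\sqrt\eps$.

Put $\Lambda=2K'(m+1)^3/\eps$, and use Step 1 with $N>1+2\Lambda/\eps$. Let
$b_i=\sum_p\phi_p(e_{ii})$, so that $\sum_ib_i\le(m+1)^2$. We keep track of positive elements
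$t_1,\dots,t_N\in\C$, initially zero, which commute with all $\phi_p(M_N)$. Each section will
increase $\sum_it_i$ by at most $\Lambda/K'$. We maintain the following: for each $i$, every
member of an earlier section is a sum $x'+x''$ of positive elements, with $x'\le t_i$ and
$\|b_i^{1/2}x''b_i^{1/2}\|\le\eps$.

Let $g\ge0$ be $1$ on $[0,\eps/2]$ and $0$ on $[\eps,\infty)$. Then
$\sum_ig(t_i)\ge N-2\Lambda/\eps\ge1$. As $t_i$ commutes with $\phi_p$, it follows that
$(\phi_p(e_{11})-\frac18)_+$ lies in the ideal of $\C$ generated by the elements
$g(t_i)(\phi_p(e_{ii})-\frac18)_+$. Hence $c_l(\phi_p(e_{11})-\frac18)_+$ lies in the ideal of
$A_\omega$ generated by the finitely many elements
\[ y_{\beta,p,i}=y_\beta\,g(t_i)(\phi_p(e_{ii})-\tfrac18)_+\qquad(\beta\in B(d_l)). \]
Take $m+1$ charts $(G,\phi',\rho,Q)$, with weights summing to $1$, over an algebra containing
everything constructed so far. Let $\gamma$ index their matrix summands in a given coordinate,
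and put $z_\gamma=[f_1(\phi')(e_{11}^\gamma)]$. By \eqref{half}, there are constants $\eps'>0$
and $C$ such that, for almost all $j$,
\[ \sum_p\{c_l,\phi_{p,j}(e_{11})\}\le
   C\sum_\gamma\max_{\beta,p,i}\rk_{\eps'}\bigl(\rho(y_{\beta,p,i})f_1(Q)\bigr)_\gamma\,z_\gamma. \]
For each $\gamma$, choose a triple attaining the maximum, and take the corresponding spectral
subspace. Compress $\rho(b_1),\dots,\rho(b_N)$ to it in turn, each time passing to the largest
of finitely many spectral subspaces. We reach a subspace $H_\gamma$ on which each compression
has spectrum in an interval of length $\eps/2$. Its dimension is at least a fixed fraction of
the original one. The set $B_\gamma$ of indices $i'$ for which the compression of
$\rho(b_{i'})$ has norm greater than $\eps$ has at most $2(m+1)^2/\eps$ elements.

For one chart, sort the summands $\gamma$ into finitely many classes $\Gamma$ according to the
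label $(\beta,p,i,B_\gamma)$. Let $p_\Gamma$ project onto $\bigoplus_{\gamma\in\Gamma}H_\gamma$,
and put
\[ X_\Gamma=f_2(\phi')(p_\Gamma),\qquad s_\Gamma=f_3(\phi')(f_3(Q)1_\Gamma),\qquad
   x=\textstyle\sum_\Gamma\kappa(X_\Gamma). \]
Here $X_\Gamma\tl y_\beta^+$ for the tile $\beta$ in its label. The $s_\Gamma$ are orthogonal,
commute with everything constructed earlier, and satisfy $\kappa(X_\Gamma)\tl s_\Gamma$. So norms
of sums over $\Gamma$ can be estimated one term at a time. The $m+1$ elements $x$ obtained in this
way satisfy \eqref{section}, by \eqref{tile} and \eqref{copies}.

The element $\kappa(X_\Gamma)$ is supported where $t_i\le2\eps$ and
$\phi_p(e_{ii})\ge\frac1{16}$. So its product with an earlier element $x'+x''$ has norm at most
$\sqrt{2\eps}+4\sqrt\eps$. For $i'$ outside the set $B_\gamma$ in the label, we have
$\|b_{i'}^{1/2}\kappa(X_\Gamma)b_{i'}^{1/2}\|\le\eps$. Adding $s_\Gamma$ to $t_{i'}$ for each $i'$
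in that set therefore restores the conditions on the $t_i$.

\emph{Step 3.} Take $K'=KM(m+1)$. Let $\mathcal F$ increase, and let $\delta,\eps\to0$. A diagonal
argument gives sections in $\C$ which are exactly orthogonal to each other and satisfy
\eqref{section} with $\lambda_j''=1/(2m+2)$. Let $w_\nu=f(x)$, where $x$ is the sum of the members
of $m+1$ sections for each $l$, and $f(t)=\min(1,8t)$. Now apply \eqref{robert}.
\end{proof}

\begin{proposition}\label{Holes}
Let $I$ be an ideal of $E$ such that $B=E/I$ is $\Z$-stable, and let $K\in\mathbb N$. There is a
chart $(F,\phi,\sigma,P)$ over $A$, with $F=F_1\oplus\dots\oplus F_K$ and $P=\bigoplus P_\nu$, and
there are positive contractions $w_\nu\tl\phi(P_\nu)$ in $\C$, such that for each $\nu$:
\begin{enumerate}[(i)]
\item $L[\phi(P-P^2)]\precsim[w_\nu]$ in $\Cu(\C)$ for all $L\in\mathbb N$;
\item there is a bounded sequence of columns $v_j\in M_{\Lambda_j,1}(A/I)$ such that $[v_j,a]$,
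$w_{\nu,j}v_j-v_j$ and $v_j^*v_jb-b$ tend to zero in norm along $\omega$, for $a\in A$ and $b\in B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a finite set $\mathcal F\subseteq A$, $\delta>0$ and $L\in\mathbb N$. Let $a_1,\dots,a_M$ be the
two lists from Proposition \ref{Compare}, for $J=A$ and for $J=E$, taken together. As $B$ has no
elementary subquotients, the second list lies in the set $\mathcal D$ for $I_0=I$. Proposition
\ref{Abstract} gives a sequence of systems, with $\G_j$ increasing to a dense set and
$\eps_j,\lambda_j\to0$.

For each triple $(\psi_p,\xi_p',\xi_p)$, choose positive contractions $x_p'\tl x_p$ in $A\otimes\K$
with $\xi_p'\precsim[x_p']$ and $[x_p]\precsim\xi_p$. The maps $\bigoplus_p\psi_p$ induce a
$^*$-homomorphism $\Psi$ from $C_0(0,1]\otimes A$ to an internal algebra $F^0$. The maps
$(y_p)\mapsto\bigoplus_py_p\otimes x_p$ induce an order zero map $\phi^0:F^0\to(A\otimes\K)_\omega$.
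Let $\pi$ be the supporting $^*$-homomorphism of $a\mapsto\phi^0\Psi(\iota\otimes a)$, and put
\[ P_0=\Psi(\iota\otimes1),\qquad X=\phi^0(P_0),\qquad X_e=\phi^0(P_0-P_0^2). \]
In coordinate $j$, the $\eps_j$-cut-downs of $\pi(a_l^-)X$ and $\pi(a_l^-)X_e$ have classes below
$\sS_l$ and $\sE_l$. The $(1-\eps_j)$-cut-down of $\pi(a_l^+)X$ has class above $\sC_l$.

We now apply Proposition \ref{Compare} three times. Up to errors $O(\delta)$ on $\mathcal F$, we
obtain the following.
\begin{enumerate}[(a)]
\item There are $K(m+1)^2$ elements $v$, with orthogonal ranges in $A_\omega$, such that $v^*v=X$ and
$av=v\pi(a)$. The targets $y_i$ come from Proposition \ref{Sections}, as $\sS_l\le\lambda_j\alpha_l$.
\item There is $u$ intertwining the amplifications of $\pi$, with $u^*u=X_e\otimes1_L$ and
$(X\otimes1_{(m+1)^2})u=u$. This uses $\sE_l\le\lambda_j\sC_l$ and \eqref{robert}.
\item Over $A/I$, there is a sequence of columns $v'$ with $Xv'=v'$ and $\pi(a)v'=v'a$, such that
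$v'^*v'$ acts as a unit on $B$. This uses the second list and the last part of Proposition
\ref{Abstract}.
\end{enumerate}
Let $\mathcal F$ increase, $\delta\to0$ and $L\to\infty$, and choose one coordinate at each stage.
This gives new data $F^0$, $\Psi$ and $\phi^0$ for which (a)--(c) hold exactly, for all $a\in A$ and
all $L$.

By \cite[Lemma 1]{RS}, the row of elements $v$ has representatives whose squared modulus is exactly a
cut-down of $X_j\otimes1$ at a level tending to zero. The polar parts $V$ of the elements $v$ thus give
coordinatewise embeddings of the corresponding hereditary subalgebra into $A$, with orthogonal ranges.

Let $\chi$ be the ultraproduct of the spectral projections of $P_0$ for $[\frac14,1]$. Let $g$ rise
from $0$ to $1$ on $[\frac14,\frac12]$, and let $f$ do so on $[\frac12,\frac34]$. Each $V$ gives a chart
\[ \bigl(\chi F^0\chi,\ \ Vg(\phi^0)(\cdot)V^*,\ \ \Psi(g\otimes\cdot),\ \ f(P_0)\bigr). \]
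Let $F_\nu$ be the direct sum of $(m+1)^2$ of these, and let $w_\nu$ be the corresponding sum of the
elements $V(4X-3)_+V^*$. The element $\phi(P-P^2)$ is dominated by a scalar multiple of the sum of the
elements $VX_eV^*$. So (i) follows from (b), and (ii) follows from (c).
\end{proof}

\section{Nuclear dimension of extensions of $\Z$-stable algebras}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $n=\max\{\dn I,\dn B\}$. By \cite[Proposition 2.9]{WZ10}, $\dn E\ge n$, and $\dn E$ is finite if
$n$ is. If $n=0$, then $E$ is an extension of AF algebras and so is AF. Assume then that
$1\le n<\infty$, and fix $K\in\mathbb N$.

Apply Proposition \ref{Holes} with $(n+1)K$ summands, indexed by pairs $(i,\nu)$ with
$i\in\mathbb Z/(n+1)$ and $1\le\nu\le K$. Let $\J$ be the closed ideal of $\overline\C$ consisting of
those $x$ with $L[x^*x]\precsim[w_{i,\nu}]$ for all $L$, $i$ and $\nu$. It contains $\phi(P-P^2)$, and
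every positive element of $\J\otimes\K$ is Cuntz below every $w_{i,\nu}$.

Let $S$ be a small set containing the $w_{i,\nu}$ and the image of the unit ball under $\phi$. Apply
Proposition \ref{Charts} to the algebra $A/I$, which has nuclear dimension at most $n$. This gives
$n+1$ charts over the image of $C^*(S)$ whose weights sum to $1$. We will lift them using an element $q$
with $q-q^2\in\J$, which we now construct coordinate by coordinate.

Let $\Lambda_j$ bound the lengths of the columns in Proposition \ref{Holes}(ii). Take $d\in\Z$ with
$\frac14\le d\le\frac34$ and atomless spectral measure. For small $\delta_j>0$, define
$q^{(j)}\in C([0,1],\Z)$ by
\[ q^{(j)}(t)=\min\bigl(1,(t-d)_+/\delta_j\bigr). \]
Cover $[0,1]$ by short intervals of two colours. Over each interval, $q^{(j)}-(q^{(j)})^2$ is supported
by a function of $d$ of small trace. By strict comparison in $\Z$ (\cite{Ror}), we can choose $\delta_j$
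so that $q^{(j)}-(q^{(j)})^2=r_0+r_1$ with $r_c\ge0$, where $r_c\otimes1_{j\Lambda_j}$ is within $1/j$ of
$x_c^*x_c$ for a row $x_c$ over $C_0((0,1),\Z)$.

As $B$ is $\Z$-stable, there are c.p.c.\ order zero maps $\theta:\Z\to B$ which are as central as we like
in $A/I$, with $\theta(1)$ almost a unit for any given finite subset of $B$. Choose such a $\theta$, with
c.p.c.\ lift $\tilde\theta$, and then choose $h$ far along a quasicentral approximate unit of $I$. Put
\[ q_j=\min\Bigl(1,\bigl(h-\tfrac14-\tilde\theta(d-\tfrac14)\bigr)_+/\delta_j\Bigr)\in I . \]
Then $q=(q_j)$ can be made to commute with any given small set $T$, and to act as a unit on
$T\cap I_\omega$.

Let $\tilde r_c$ and $\tilde x_c$ be the images of $r_c$ and $x_c$ under
$f\otimes z\mapsto f(h)\tilde\theta(z)$. Then $q-q^2=\tilde r_0+\tilde r_1$ in $\overline\C$. Let
$\tilde v_j$ lift the column belonging to $w_{i,\nu}$, padded to length $\Lambda_j$. For any fixed $L$, the
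first $L$ entries of $\tilde x_c(\tilde v_j\otimes1_j)$ form a row $u$ over $\C$. It satisfies
$w_{i,\nu}u=u$, and $u^*u=\tilde r_c\otimes1_L$ over $\overline\C$. Hence $q-q^2\in\J$.

Lifting the charts from $A/I$ gives charts over $C^*(S)$ with weights $y_0,\dots,y_n$ summing to $1-q$.
Proposition \ref{Charts}, applied to $I$, gives charts over $C^*(S)$ with weights $y_0',\dots,y_n'$ summing
to $q$. For all of these we arrange that the composition with $\phi$ is order zero. Since $q$ is a
projection modulo $\J$, each $y_i$ is orthogonal to $y_i'$ modulo $\J$.

Take $g$ and $g_0$ as in Proposition \ref{Glue}, with $g_0(1)=1$. Put $\Omega_{i,\nu}=g_0(\phi)(P_{i,\nu})$
and $\Omega=\sum\Omega_{i,\nu}$, and define
\[ k_i=(1-\Omega)(y_i+y_i')+\sum_\nu\tfrac\nu K\,\Omega_{i,\nu}
       +\sum_\nu\bigl(1-\tfrac\nu K\bigr)\Omega_{i-1,\nu}. \]
These are positive elements of $\C$ summing to $1$. As $n\ge1$, we have
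$k_iw_{i,\nu}=\frac\nu Kw_{i,\nu}$.

Fix $i$. By Proposition \ref{Glue}, write $y_i=g(\phi)(P)Y+z$ and $y_i'=g(\phi)(P)Y'+z'$, with $z$ and
$z'$ flat. Then, modulo $\J$,
\[ k_i=g(\phi)(P)Z+z+z', \]
where
\[ Z=(1-g_0(\phi)(1))(Y+Y')+\sum_\nu\tfrac\nu K\,g_0(\phi)(1_{i,\nu})
     +\sum_\nu\bigl(1-\tfrac\nu K\bigr)g_0(\phi)(1_{i-1,\nu}). \]
The element $Z$ is a positive contraction commuting with $\phi(F)$, so $g(\phi)(P)Z$ is flat. The three
summands of $k_i$ are pairwise orthogonal modulo $\J$, by Proposition \ref{Glue} and the orthogonality of
$y_i$ and $y_i'$. By Proposition \ref{Absorb}, $k_i$ is $\approx_{5/K}$ a flat element. As $K$ was
arbitrary, $(*)$ gives $\dn E\le n$.
\end{proof}

\begin{corollary}\label{Series}
Let $0\to I\to E\to B\to0$ be an extension of separable $C^*$-algebras. Suppose that $B$ has a composition
series, possibly transfinite, each of whose factors is type I or $\Z$-stable. Then
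$\dn E=\max\{\dn I,\dn B\}$.
\end{corollary}
\begin{proof}
Let $n$ be the maximum, which we may assume to be finite. First suppose that $B$ has continuous trace, so
that its decomposition rank is $\dn B$ (\cite{KW,WZ10}). By \cite[Proposition 5.1]{KW}, the approximations
for $A/I$ can be taken approximately multiplicative. They therefore give $n+1$ charts with $P=1$. Lift these
to charts $(F_i,\phi_i,\sigma_i,1)$ whose weights sum to $1-q$.

Fix $\delta>0$, and let $\phi_i^+=f(\phi_i)$, where $f=1$ on $[\delta,1]$. Take $n+1$ charts in $I$, over an
algebra containing every $\phi_i(F_i)$, with weights $y_i$ summing to $q$. Apply Proposition \ref{Glue} to
$\phi_i^+$ and $y_i$, with $\J=0$ and $g_0(1)=1$. It shows that $(\phi_i(1)-\delta)_++y_i$ is a sum of two
orthogonal flat elements. So $\dn E\le n$ by $(*)$.

In general, refine the series so that each type I factor has continuous trace
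(\cite[Theorem 6.2.11]{Ped}). By transfinite induction, the preimage in $E$ of each term of the series has
nuclear dimension at most $n$. Successor steps follow from the first part of the proof or from Theorem
\ref{Main}. Limit steps follow from \cite[Proposition 2.3]{WZ10}.
\end{proof}

For a separable $C^*$-algebra $D$, let $d(D)$ be the supremum of $\dim X$ over all commutative hereditary
subalgebras $C_0(X)$ of quotients of $D$, taken to be $0$ if there are none.

\begin{corollary}\label{Formula}
Let $D$ be a separable nuclear $C^*$-algebra with a composition series each of whose factors is type I or
$\Z$-stable. If $D$ is not AF, then $\dn D=\max\{1,d(D)\}$.
\end{corollary}
\begin{proof}
The lower bound holds because nuclear dimension does not increase on passing to quotients and hereditary
subalgebras, and is zero only for AF algebras (\cite{WZ10}). Refine the series as before. The spectrum of a
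continuous trace factor is a countable union of open sets $X$ for which $C_0(X)$ is a hereditary subalgebra
of that factor. So such a factor has nuclear dimension at most $d(D)$. The $\Z$-stable factors have nuclear
dimension at most one by \cite[Theorem 1.2]{OAI}. The induction in the proof of Corollary \ref{Series} now
gives the upper bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGSW} J.~Bosa, J.~Gabe, A.~Sims and S.~White, The nuclear dimension of
$\mathcal O_\infty$-stable $C^*$-algebras, Adv. Math. 401 (2022).
\bibitem{BW} L.~Brake and W.~Winter, The Toeplitz algebra has nuclear dimension one,
Bull. Lond. Math. Soc. 51 (2019).
\bibitem{BO} N.~P.~Brown and N.~Ozawa, $C^*$-algebras and finite-dimensional
approximations, Amer. Math. Soc., 2008.
\bibitem{CE} J.~Castillejos and S.~Evington, Nuclear dimension of simple stably
projectionless $C^*$-algebras, Anal. PDE 13 (2020).
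\bibitem{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White and W.~Winter,
Nuclear dimension of simple $C^*$-algebras, Invent. Math. 224 (2021).
\bibitem{Easo} P.~Easo et al., The Cuntz--Toeplitz algebras have nuclear dimension one,
arXiv:2003.06314.
\bibitem{Ev} S.~Evington, Nuclear dimension of extensions of $\mathcal O_\infty$-stable
algebras, arXiv:2012.03650.
\bibitem{EFS} S.~Evington, G.~Faurot and C.~Schafhauser, The nuclear dimension of
extensions and graph $C^*$-algebras, arXiv:2611.03082.
\bibitem{ENSW} S.~Evington, A.~C.~S.~Ng, A.~Sims and S.~White, Nuclear dimension of
extensions of commutative $C^*$-algebras by Kirchberg algebras, arXiv:2409.12872.
\bibitem{GT} R.~Gardner and A.~Tikuisis, The nuclear dimension of extensions of
commutative $C^*$-algebras by the compact operators, 2022.
\bibitem{KW} E.~Kirchberg and W.~Winter, Covering dimension and quasidiagonality,
Internat. J. Math. 15 (2004).
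\bibitem{Lin} H.~Lin, Almost commuting selfadjoint matrices and applications,
Fields Inst. Commun. 13 (1997).
\bibitem{OAI} OpenAI, Nuclear dimension and Jiang--Su stability without elementary
subquotients, preprint, September 2026, github.com/openai/math.
\bibitem{Ped} G.~K.~Pedersen, $C^*$-algebras and their automorphism groups,
Academic Press, 1979.
\bibitem{Rob} L.~Robert, Nuclear dimension and $n$-comparison, M\"unster J. Math. 4 (2011).
\bibitem{RS} L.~Robert and L.~Santiago, Classification of $C^*$-homomorphisms from
$C_0(0,1]$ to a $C^*$-algebra, J. Funct. Anal. 258 (2010).
\bibitem{RT} L.~Robert and A.~Tikuisis, Nuclear dimension and $\Z$-stability of
non-simple $C^*$-algebras, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Ror} M.~R{\o}rdam, The stable and the real rank of $\Z$-absorbing
$C^*$-algebras, Internat. J. Math. 15 (2004).
\bibitem{STW} C.~Schafhauser, A.~Tikuisis and S.~White, Nuclear $C^*$-algebras:
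99 problems, arXiv:2506.10902.
\bibitem{TW} A.~Tikuisis and W.~Winter, Decomposition rank of $\Z$-stable
$C^*$-algebras, Anal. PDE 7 (2014).
\bibitem{WZ09} W.~Winter and J.~Zacharias, Completely positive maps of order zero,
M\"unster J. Math. 2 (2009).
\bibitem{WZ10} W.~Winter and J.~Zacharias, The nuclear dimension of $C^*$-algebras,
Adv. Math. 224 (2010).
\end{thebibliography}
\end{document}
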